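# Distributional Crossover and Discontinuous Drift in Driven Deterministic Superdiffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the limit law of the trajectory of a superdiffusive intermittent map under weak time-dependent biases. These include a uniform force, which destroys the indifferent fixed point. For a small constant force $\varepsilon$ and observation time $n$, the time-averaged velocity stays random precisely when $\varepsilon n^{z/(z-1)}$ stays bounded, where $z>2$ is the order of the fixed point. The generalized arcsine law is one member of the resulting family of laws. At longer times the velocity concentrates at an explicit value that does not depend on the size of the force, so the steady drift jumps at zero force, in the direction opposite to the force. We also obtain the aging linear response in closed form. All results are proved for the deterministic map, without a renewal approximation.

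*Introduction*.—When the mean duration of a laminar phase diverges, time averages can remain random however long a trajectory is observed. For two-state renewal processes the limit is Lamperti's generalized arcsine law [1]. This law was proved for maps with indifferent fixed points by Thaler [2] and by Thaler and Zweimüller [3]. It has since been extended to several fixed points [4], to occupation processes [5] and to empirical measures [6]. Each of these extensions concerns the iterates of a single map with an infinite invariant measure.

Akimoto [7] applied the law to an asymmetric version of the superdiffusive map of Geisel, Nierwetberg and Zacherl [8]. He found that the time-averaged velocity (TAV) is random, that a bias changes its distribution, and that its mean responds linearly. The bias there is a constant asymmetry, which leaves the indifferent fixed point in place. Forces and aging response have also been studied for stochastic Lévy walks and renewal processes [9–11]. For intermittent maps, there are rigorous results on response at the transition to infinite measure [12] and on slow driving in the finite-measure range [13]. These also keep the fixed point.

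A uniform force, modeled by adding a constant to the map, removes the indifferent fixed point, so the theorems above do not apply. Barkai and Klafter [14] studied such a force through random-walk approximations and found a crossover to normal transport. To our recollection they also noted a drift against the force, and we claim no priority for the crossover mechanism or for this sign. Negative response is known for piecewise linear maps [15], and so is the instability of invariant densities near special fixed points of expanding maps [16].

In this Letter we prove a functional limit theorem for Akimoto's map with a time-dependent asymmetry and a time-dependent force (Theorem 1). The distributional response of [7] is its one-time marginal for constant asymmetry and zero force. We then find every limit law of the TAV under a vanishing constant force, together with the exact jump of the drift (Theorem 2), and we compute the response functions (Theorem 3).

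*Model*.—Fix $z>2$ and put $\alpha=1/(z-1)\in(0,1)$, so that $\alpha z=1+\alpha$. For $0<c<1$ let

$$
G_c(Y)=\begin{cases}(Y/c)^z,&Y\ge0,\\ -\big(|Y|/(1-c)\big)^z,&Y<0.\end{cases}
$$

With $\operatorname{sgn}0=1$, the map of [7] is

$$
T_c(L+y)=L+y+G_c(y)-\operatorname{sgn}y,\qquad L\in\mathbb Z,\quad y\in[c-1,c).
$$

A particle just to the right of an integer flies to the left, and a particle just to the left of one flies to the right. We study

$$
x_{k+1}=T_{c_k}(x_k)+\varepsilon_k,\qquad c_k=c(k/N),\qquad \varepsilon_k=N^{-1-\alpha}f_N(k/N), \tag{1}
$$

as $N\to\infty$. The function $c(t)$ is Lipschitz on $[0,\infty)$ with values in a compact subset of $(0,1)$. The $f_N$ are uniformly bounded and uniformly Lipschitz, and they converge locally uniformly to $f$.

The TAV is $\overline V_n=(x_n-x_0)/n$. The time-averaged drift at lag $m$ used in [7] equals $m\overline V_n+O(m^2/n)$.

The initial point has an arbitrary fixed probability density, and $\langle\cdot\rangle$ is the average over it. Since $|x_{k+1}-x_k|\le1+|\varepsilon_k|$, approximation in $L^1$ lets us assume in the proofs that the density $\rho_0$ of $x_0$ mod 1 has bounded variation. We treat two settings together:

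- **(I)** a general protocol (1), observed up to $n=\lfloor t_0N\rfloor$ with $t_0$ fixed;
- **(II)** constant $c$ and $f_N\equiv\pm1$, observed up to an arbitrary $n\ge N$.

Throughout, $N$ is large, and constants $C$ do not depend on $N$ or $n$.

*Reduced map*.—Extend $G_c$ from $[c-1,c]$ to a continuous function $g_c$ by $g_c(y+1)=g_c(y)+2$, and put

$$R_k(y)=y+g_{c_k}(y)+\varepsilon_k .$$

Then $R_k(x_k)\equiv x_{k+1}$ mod 1, $R_k(y+1)=R_k(y)+3$, and $1\le R_k'\le C$. The second derivative is bounded away from the kinks $c_k+\mathbb Z$, where we use right derivatives.

Near $c_{k+1}$, the map $y\mapsto R_k^{-1}(y+1)$ is a uniform contraction, and it sends $c_{k+1}$ to within $C/N$ of $c_k$. The contraction principle therefore gives points $\gamma_k$ with

$$R_k(\gamma_k)=\gamma_{k+1}+1,\qquad |\gamma_k-c_k|\le C/N .$$

In setting (II) they do not depend on $k$. Let $y_k$ be the representative of $x_k$ in $I_k=[\gamma_k-1,\gamma_k)$. The map $R_k$ sends $I_k$ onto three consecutive copies of $I_{k+1}$. On the two outer branches $1/R_k'\le\theta$ for a constant $\theta<1$. The kink lies on an outer branch.

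A *flight* starts at time 0, and a new one starts at time $k+1$ whenever $R_k(y_k)\notin I_{k+1}$. Write $\tau$ for the duration of a flight and $\nu$ for the number of flights started up to time $n$. We have $x_{k+1}-x_k=R_k(y_k)-y_k-\operatorname{sgn}y_k$, and the first two terms telescope within a flight. Hence

$$
x_j-x_0=-\sum_{l<j}\operatorname{sgn}y_l+O(\nu),\qquad j\le n. \tag{2}
$$

Fix a starting time $k$, an ending time $e$ and an exit side. The corresponding starting points form an interval $Z_k$, which the flight maps onto $I_e$. Let $h:I_e\to Z_k$ be the inverse, and let $Z_l$ be the image of $Z_k$ at time $l$, for $k\le l<e$.

**Lemma 1.**

(a) There is a constant $Q$ such that a flight from $|y|\ge QN^{-\alpha}$ moves monotonically away from 0 and has $\tau\le C|y|^{-1/\alpha}$. A flight from $|y|\le N^{-\alpha}$ has $\tau\ge N/C$.

(b) In setting (II) the $Z_l$ are disjoint. In setting (I), for $e\le n$, we have $\sum_l|Z_l|\le C$, and $0\in Z_l$ implies $|Z_l|\le C/N$.

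(c) For $e\le n$, we have $h'\le\theta$ and $\operatorname{Var}\log h'\le D$ with a constant $D$. If no point of an interval $U\subset I_e$ is reached through a kink, then $\operatorname{Var}_U\log h'\le D|U|$.

*Proof.* (a) For large $Q$ and $|y|\ge QN^{-\alpha}$ we have $|\varepsilon_l|\le|g_{c_l}(y)|/2$. Each step then increases $|y|$ by at least $|y|^z/C$, so it decreases $|y|^{1-z}$ by at least $1/C$. For $|y|\le2N^{-\alpha}$ each step has size at most $CN^{-1-\alpha}$, which gives the lower bound.

(b) In setting (II), different $Z_l$ have different remaining durations, so they are disjoint.

In setting (I), consider an exit to the right; the other side is symmetric. Put $\xi_l^e=R_l^{-1}\cdots R_{e-1}^{-1}(\gamma_e)$ and $\xi_e^e=\gamma_e$, so that $Z_l=[\xi_l^e,\xi_l^{e-1})$. We have

$$\sum_l|g_{c_l}(\xi_l^e)|\le C .$$

Indeed, at most $n$ terms come from $|y|<QN^{-\alpha}$, and each is $O(N^{-1-\alpha})$. The other terms are at most twice the steps of a monotone bounded sequence.

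Let $d_l=|\xi_l^{e-1}-\xi_{l+1}^e|$. Then $d_{e-1}=|\gamma_{e-1}-\gamma_e|\le C/N$. Since $R_l'\ge1$,

$$
d_l\le d_{l+1}+|(R_l-R_{l+1})(\xi_{l+1}^e)|\le d_{l+1}+\frac CN\Big(|g_{c_{l+1}}(\xi^e_{l+1})|+N^{-1-\alpha}\Big).
$$

Thus $d_l\le C/N$, and

$$|Z_l|\le|\xi^e_{l+1}-\xi^e_l|+d_l\le|g_{c_l}(\xi_l^e)|+C/N .$$

Summing over $l$ gives the first claim. If $0\in Z_l$, then $-QN^{-\alpha}<\xi_l^e\le0$ by (a), which gives the second.

(c) The last step uses an outer branch, so $h'\le\theta$. Only that step can meet a kink, so $\operatorname{Var}\log h'\le C\sum_l|Z_l|+C\le C$. The same bound holds for the flight started at time $l$. Hence the preimage of $U$ in $Z_l$ has length at most $C|U||Z_l|$, and summing over $l$ gives the last claim. ∎

*Reinjection*.—Random-walk treatments of intermittent maps assume that flights start uniformly near the fixed point and independently of the past [8,17]. We prove the form of this statement that we need, using a variation inequality of Lasota–Yorke type [18].

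A *history* $w$ is a finite, possibly empty, list of the durations and exit sides of the first flights. Let $k_w$ be the time at which it ends. Let $q_w$ be the density on $I_{k_w}$ of the next starting point, restricted to the event $w$. Thus $\int q_w$ is the probability of $w$. All sums over $w$ run over the finitely many histories with $k_w\le n$.

**Lemma 2.** In both settings,

$$
\langle\nu\rangle\le\sum_w\sup q_w\le CN^\alpha(1+n/N). \tag{3}
$$

If $|u_w(y)|\le\omega(N^\alpha y)$ for a fixed $\omega\in L^1(\mathbb R)$, then

$$
\sum_w\Big|\int[q_w(y)-q_w(0)]\,u_w(y)\,dy\Big|=o(1+n/N) \tag{4}
$$

as $N\to\infty$, uniformly in $n$ in setting (II).

*Proof.* Let $H$ be the inverse branch of $m$ successive flights, and let $Z$ be its range. These flights turn a density $q$ into $\tilde q=(q\circ H)H'$. By Lemma 1(c),

$$H'\le\theta^m,\qquad e^{-mD}|Z|\le H'\le e^{mD}|Z|,\qquad \operatorname{Var}H'\le mD\sup H'.$$

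On $Z$, the function $q$ differs from its average by at most $\operatorname{Var}_Zq$. Therefore

$$
\operatorname{Var}\tilde q\le(1+mD)\theta^m\operatorname{Var}_Zq+mDe^{mD}\int_Zq, \tag{5}
$$

$$
\inf\tilde q\ge e^{-mD}\Big(\int_Zq-\theta^m\operatorname{Var}_Zq\Big). \tag{6}
$$

An orbit that meets a kink stays within $C_m/N$ of the kinks for the next $m$ steps, and each of these steps ends a flight. So, for fixed $m$ and $\Lambda$ and large $N$, no point of $U=[-\Lambda N^{-\alpha},\Lambda N^{-\alpha}]$ is reached through a kink during the $m$ flights. Lemma 1(c) then gives

$$
\operatorname{Var}_U\tilde q\le\theta^m\operatorname{Var}_Zq+C_m|U|\Big(\operatorname{Var}_Zq+\int_Zq\Big). \tag{7}
$$

Put $M=\sum_w\int q_w=\langle\nu\rangle\ge1$, $W=\sum_w\operatorname{Var}q_w$ and $L=\sum_w\inf q_w$. Every history of length at least $m$ is a unique shorter history followed by $m$ flights. For a fixed shorter history, the ranges $Z$ are disjoint. By (5) applied to $\rho_0$, the histories of length less than $m$ contribute at most $C_m$ to $W$.

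Summing (5) with $(1+mD)\theta^m\le1/2$ gives $W\le W/2+C_mM$, so $W\le CM$. Summing (6) gives

$$L\ge e^{-mD}(M-m-\theta^mW).$$

Taking $m$ large yields $M\le C(1+L)$.

The flights started up to time $n$ satisfy $\sum\min(\tau,N)\le n+N$. By Lemma 1(a), $\int\min(\tau,N)\,dy\ge N^{1-\alpha}/C$ at every starting time. Taking expectations gives $LN^{1-\alpha}\le C(n+N)$. Since $\sum_w\sup q_w\le M+W$, this proves (3).

Summing (7) gives

$$\sum_w\operatorname{Var}_Uq_w\le C_m+C\theta^mM+C_m|U|M .$$

Letting $N\to\infty$ and then $m\to\infty$, we see that this sum is $o(N^\alpha(1+n/N))$. So the part of (4) coming from $U$ is $o(1+n/N)$. By (3), the rest is at most $C(1+n/N)\int_{|Y|>\Lambda}\omega$. Now let $\Lambda\to\infty$. ∎

*Driven arcsine law*.—During a flight and away from the kinks, $N^\alpha y_k$ follows exactly the Euler scheme with step $1/N$ for

$$
\dot Y=G_{c(t)}(Y)+f(t), \tag{8}
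$$

with $f_N$ in place of $f$. For the solution of (8) with $Y(s)=Y_0$, let $t_*\in(s,\infty]$ be its blow-up time.

Consider a flight that starts at $N^{-\alpha}Y_0$ at a time $k$ with $k/N\to s$. The rescaled flight converges to $Y(\cdot)$ locally uniformly on $[s,t_*)$. Its ending time divided by $N$ converges to $t_*$, because by Lemma 1(a) at most $CN\Lambda^{-1/\alpha}$ steps remain once $|Y|\ge\Lambda\ge Q$. At each time at most one solution vanishes. By Fubini's theorem, for almost every $Y_0$ we have $Y(u)\ne0$ for almost every $u$.

For a real step function $\psi$, put $\phi(t)=-\int_s^t\psi(u)\operatorname{sgn}Y(u)\,du$ and define

$$
K_\psi(s,t)=\int_{\mathbb R}\big[1-e^{i\phi(t_*)}\mathbf 1_{t_*\le t}\big]dY_0,\qquad
B_\psi(s,t)=\int_{\mathbb R}e^{i\phi(t)}\mathbf 1_{t_*>t}\,dY_0 .
$$

Let $\eta_+(s,t)$, $\eta_-(s,t)$ and $\eta_0(s,t)$ be the values at time $s$ of the solutions that reach $+\infty$, $-\infty$ and $0$ at time $t$. Then $K_0=\eta_+-\eta_-$. Finally, put

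$$A_+=\alpha^\alpha c^{1+\alpha},\qquad A_-=\alpha^\alpha(1-c)^{1+\alpha},\qquad A=A_++A_- .$$

We write $A_\pm(s)$ and $A(s)$ for their values at $c=c(s)$.

**Theorem 1.** The process $X^N_t=(x_{Nt}-x_0)/N$, linearly interpolated, converges in law in $C[0,\infty)$ to a process $X$ that does not depend on the initial density. For each step function $\psi$, the equation

$$
\int_0^tK_\psi(s,t)J_\psi(s)\,ds=1\qquad\text{for a.e. }t>0 \tag{9}
$$

has a unique locally integrable solution, and $|J_\psi|\le J_0$. The law of $X$ is determined by

$$
\Big\langle\exp\Big(i\int_0^t\psi\,dX\Big)\Big\rangle=\int_0^tB_\psi(s,t)J_\psi(s)\,ds\qquad\text{for a.e. }t>0. \tag{10}
$$

Its mean is

$$
\langle X_t\rangle=\int_0^tdu\int_0^u(2\eta_0-\eta_+-\eta_-)(s,u)\,J_0(s)\,ds. \tag{11}
$$

*Proof.* We work on $[0,t_0)$ in setting (I).

**Step 1: uniqueness.** Put $a_+(t)=c(t)^{-z}$, $a_-(t)=(1-c(t))^{-z}$ and $\zeta_\pm=\alpha|\eta_\pm|^{-1/\alpha}$. For small $t-s$, Eq. (8) becomes

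$$
\zeta_\pm(s,t)=\int_s^t\Big[a_\pm(u)\pm f(u)\big(\zeta_\pm(u,t)/\alpha\big)^{1+\alpha}\Big]du. \tag{12}
$$

The variational equation gives $\partial_t\zeta_\pm=a_\pm(t)\exp[O((t-s)^{1+\alpha})]$. As $a_\pm$ is Lipschitz,

$$\partial_t|\eta_\pm|=-\alpha A_\pm(s)(t-s)^{-1-\alpha}\,[1+O(t-s)].$$

For $t-s$ bounded below, $K_0(s,t)$ is bounded and nonincreasing in $t$. Moreover,

$$K_\psi-K_0=\int_{t_*\le t}\big(1-e^{i\phi(t_*)}\big)dY_0 .$$

The variation of this function in $t$ is at most $\int\min\{2,\|\psi\|_\infty(t_*-s)\}\,dY_0$. This is bounded, since $t_*-s\le C|Y_0|^{-1/\alpha}$ for large $|Y_0|$. Consequently

$$K_\psi(s,t)=A(s)(t-s)^{-\alpha}+r(s,t),$$

where $r(s,s+)=0$ and the variation of $r(s,\cdot)$ is bounded uniformly in $s$.

Suppose that a finite complex measure $\mu$ solves (9) in place of $J_\psi\,ds$. Put $\mu_r(du)=\int\mu(ds)\,r(s,du)$. Then (9) reads $t^{-\alpha}*(A\mu)=1*(\delta_0-\mu_r)$. Abel's identity $t^{\alpha-1}*t^{-\alpha}=\pi/\sin\pi\alpha$ turns this into

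$$
A(t)\,\mu(dt)=\frac{\sin\pi\alpha}{\pi}\,\big[t^{\alpha-1}*(\delta_0-\mu_r)\big]\,dt. \tag{13}
$$

In the norm $\int e^{-pt}|\mu|(dt)$, the right side has Lipschitz constant $Cp^{-\alpha}$. Taking $p$ large shows that $\mu$ is unique, has a density, and can be computed by iterating (13).

**Step 2: an exact identity for the map.** On a flight completed by time $n$, put $\sigma_l=0$ if $0\in Z_l$. In all other cases put $\sigma_l=\operatorname{sgn}y_l$. On a completed flight, $\sigma_l$ is then determined by the history.

By Lemma 1(b), $\sigma_l\ne\operatorname{sgn}y_l$ requires $|y_l|\le C/N$. The middle branches are injective and do not contract, so the density of $y_l$ is at most $\sum_w\sup q_w\le CN^\alpha$. Together with (2) and (3), this gives

$$
\Big\langle\exp\Big(i\int_0^{j/N}\psi\,dX^N\Big)\Big\rangle=\Phi_j+o(1),\qquad
\Phi_j=\Big\langle\exp\Big(-\frac iN\sum_{l<j}\psi(l/N)\sigma_l\Big)\Big\rangle,
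$$

uniformly in $j\le n$.

Let $\chi_w$ be the phase factor in $\Phi$ accumulated up to time $k_w$ on the event $w$. For the next flight, which starts at $y$ and ends at time $e$, let $\chi(j)$ be the factor accumulated from $k_w$ to $j$. Then

$$
1=\sum_{k_w\le j}\chi_w\int q_w(y)\big[1-\chi(e)\mathbf 1_{e\le j}\big]dy,\qquad
\Phi_j=\sum_{k_w\le j}\chi_w\int q_w(y)\,\chi(j)\mathbf 1_{e>j}\,dy. \tag{14}
$$

The first identity is a telescoping sum along each orbit. The second selects the flight in progress at time $j$.

**Step 3: the limit.** Sum (14) over $j\le Nt$ and divide by $N$. The functions multiplying $q_w$ are then bounded by

$$C\min(1,\tau/N)\le C\min\big(1,|N^\alpha y|^{-1/\alpha}\big).$$

The last bound is an integrable function of $N^\alpha y$. By (4), we may replace $q_w(y)$ by $q_w(0)$. After the substitution $y=N^{-\alpha}Y_0$, the sums over $w$ become integrals against

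$$\mu_N=N^{-\alpha}\sum_w\chi_w\,q_w(0)\,\delta_{k_w/N}.$$

These measures have bounded total variation by (3).

By the convergence of flights and dominated convergence, the integrands converge to $\int_s^tK_\psi(s,u)\,du$ and $\int_s^tB_\psi(s,u)\,du$, taken as zero for $s\ge t$. This holds along every sequence of starting times with $k/N\to s$. Hence the convergence is uniform and the limits are continuous in $s$.

Differentiating in $t$, we find that every weak limit of $\mu_N$ solves (9). By Step 1, $\mu_N\to J_\psi\,ds$. The bound $|J_\psi|\le J_0$ follows from $|\chi_w|=1$.

The processes $X^N$ are uniformly Lipschitz, so they are tight. By the second identity in (14), every limit satisfies (10). The left side of (10) is continuous in $t$, so (10) determines all finite-dimensional distributions.

For (11), apply the same argument with $\psi=0$ to

$$\langle-\operatorname{sgn}y_j\rangle=\sum_{k_w\le j}\int q_w\,(-\operatorname{sgn}y_j)\mathbf 1_{e>j}\,dy .$$

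The solutions alive at time $u$ are negative for $Y_0\in(\eta_-,\eta_0)$ and positive for $Y_0\in(\eta_0,\eta_+)$. ∎

*Distributional response to a force*.—Let $c$ and $f$ be constant and take $\psi\equiv\kappa$. The kernels then depend only on $t-s$. The Laplace transform of $J_0\ge0$ is finite by (9), and hence so is that of $J_\psi$. Equations (9) and (10) give, with $s=0$ and $p>0$,

$$
\int_0^\infty e^{-pt}\langle e^{i\kappa X_t}\rangle\,dt=
\frac{\int dY_0\int_0^{t_*}e^{-pu+i\phi(u)}\,du}{\int dY_0\,\big[1-e^{-pt_*+i\phi(t_*)}\big]}. \tag{15}
$$

For $f=0$ the sign of $Y$ never changes, and the set of $Y_0\gtrless0$ with $t_*>u$ has length $A_\pm u^{-\alpha}$. The right side of (15) becomes

$$
\frac{A_+(p+i\kappa)^{\alpha-1}+A_-(p-i\kappa)^{\alpha-1}}{A_+(p+i\kappa)^{\alpha}+A_-(p-i\kappa)^{\alpha}} .
$$

This is Lamperti's transform, and it recovers the law of [7]. Its mean velocity is

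$$V_0=\frac{1-\beta}{1+\beta},\qquad \beta=\frac{A_+}{A_-}=\Big(\frac c{1-c}\Big)^{1+\alpha}.$$

**Theorem 2.** Fix $c$, let $x_{k+1}=T_c(x_k)+\varepsilon$, and define

$$
V_\pm=\frac{1-2c\mp2c(1-c)\cos(\pi/z)}{c^2+(1-c)^2+2c(1-c)\cos(\pi/z)}. \tag{16}
$$

In (i) and (ii), let $\varepsilon\to0$ and $n\to\infty$ with $\varepsilon n^{z/(z-1)}\to f\in[-\infty,\infty]$.

(i) If $f$ is finite, $\overline V_n$ converges in law to the variable $X_1$ determined by (15). This law is not a point mass.

(ii) If $f=\pm\infty$, then $\overline V_n\to V_\pm$ in probability.

(iii) For each $0<|\varepsilon|<1$, the TAV converges for almost every $x_0$ to a constant $V(\varepsilon)$, and

$$\lim_{\varepsilon\to0\pm}V(\varepsilon)=V_\pm,\qquad V_+<V_0<V_- .$$

For the symmetric map, $c=1/2$, this gives

$$
\lim_{\varepsilon\to0\pm}V(\varepsilon)=\mp\frac{\cos(\pi/z)}{1+\cos(\pi/z)}. \tag{17}
$$

At $z=3$, for example, an arbitrarily weak force to the right produces a drift to the left at one third of the flight speed.

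*Proof.* The reflection $x\to-x$ sends $(c,\varepsilon)$ to $(1-c,-\varepsilon)$, so we may assume $f\ge0$ in (i) and $\varepsilon>0$ in (ii) and (iii).

(i) Convergence is Theorem 1 with $N=n$. For $f=0$ the limit is Lamperti's law, which has a density.

For $f>0$, Eq. (8) has a negative rest point $Y_*$. Choose a compact interval $E$ around $Y_*$ whose solutions remain finite and negative for two time units. A flight starting in $N^{-\alpha}E$ lasts beyond time $N$, so at most one such flight starts before time $\delta N$, where $0<\delta<1$. By (4) and the convergence of $\mu_N$, the probability that one does tends to $|E|\int_0^\delta J_0$. This is positive by (9). Hence $X_1\ge1-2\delta$ with positive probability for every $\delta$. On the other hand, (9) and (11) give

$$\langle X_1\rangle=1-2\int_0^1du\int_0^u(\eta_+-\eta_0)J_0\,ds<1 .$$

So $X_1$ is not constant.

(ii) Put $N=\varepsilon^{-1/(1+\alpha)}$, which places us in setting (II). We prove that

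$$
\langle|\overline V_n-V_+|\rangle\le C\sqrt{N/n}+o(1)\qquad(\varepsilon\to0), \tag{18}
$$

uniformly in $n\ge N$. Since $n/N\to\infty$ in (ii), this suffices.

The vector field $b=G_c+1$ has the single zero $Y_*=c-1$, and $b(Y)/(Y-Y_*)\ge1/C$. Each Euler step therefore multiplies the distance from $Y_*$ by at least $1+1/(CN)$. With Lemma 1(a), this gives

$$
\tau(N^{-\alpha}Y_0)\le CN\Big[\min(1,|Y_0|^{-1/\alpha})+\log^+\frac1{|Y_0-Y_*|}\Big]. \tag{19}
$$

The bracket belongs to $L^1\cap L^2$.

Let $\Theta_\pm$ be the time that a solution of (8) spends in $\pm(0,\infty)$, integrated over $Y_0$. The solutions passing through $Y$ are those that start between $Y_*$ and $Y$, and they pass with speed $|b(Y)|$. Thus

$$
\Theta_+=\int_0^\infty\frac{Y+1-c}{1+(Y/c)^z}\,dY=\frac{\pi/z}{\sin(2\pi/z)}\big[c^2+2c(1-c)\cos(\pi/z)\big],
$$

$$
\Theta_-=(1-c)^2\int_0^\infty\frac{1-u}{1-u^z}\,du=\frac{\pi/z}{\sin(2\pi/z)}\,(1-c)^2 .
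$$

Here we used the standard integrals

$$\int_0^\infty\frac{u^{a-1}\,du}{1+u^z}=\frac{\pi/z}{\sin(\pi a/z)},\qquad \mathrm{PV}\!\int_0^\infty\frac{u^{a-1}\,du}{1-u^z}=\frac\pi z\cot\frac{\pi a}z$$

for $a=1,2$. Comparison with (16) shows that $V_+=(\Theta_--\Theta_+)/(\Theta_-+\Theta_+)$.

For every flight, put $\sigma_l=0$ if $0\in Z_l$ and $\sigma_l=\operatorname{sgn}y_l$ otherwise. By Lemma 1(b), this changes at most one sign per flight. Let $\Delta=-\sum_l(\sigma_l+V_+)$, summed over the flight. It depends only on the duration and exit side, and $|\Delta|\le2\tau$. By (19) and dominated convergence,

$$
N^{\alpha-1}\int\Delta\,dy\to\Theta_--\Theta_+-V_+(\Theta_-+\Theta_+)=0. \tag{20}
$$

Number the flights by $i=0,1,\dots$. By (2),

$$x_n-x_0-nV_+=\sum_{i<\nu}\Delta_i+O(\nu+\tau_{\nu-1}).$$

By (3) and (19),

$$S:=\Big\langle\sum_{i<\nu}\tau_i^2\Big\rangle\le CN^\alpha(1+n/N)\,N^{2-\alpha}\le CNn .$$

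In particular $\langle\tau_{\nu-1}\rangle\le\sqrt S$. Also $\langle\nu\rangle\le CnN^{\alpha-1}=o(n)$.

Let $\mathcal F_i$ be generated by the history of length $i$. The event $\{i<\nu\}$ belongs to $\mathcal F_i$, and $\Delta_i$ is $\mathcal F_{i+1}$-measurable. Orthogonality of martingale differences bounds the second moment of $\sum_{i<\nu}(\Delta_i-\langle\Delta_i|\mathcal F_i\rangle)$ by $4S$. Finally, (4) with $u_w=\Delta/N$, together with (3) and (20), gives

$$
\Big\langle\sum_{i<\nu}\big|\langle\Delta_i|\mathcal F_i\rangle\big|\Big\rangle=\sum_w\Big|\int q_w\Delta\,dy\Big|\le\Big|\int\Delta\,dy\Big|\sum_wq_w(0)+o(n)=o(n).
$$

This proves (18).

(iii) We use the following result [18,19]. A piecewise $C^2$ interval map with slope uniformly greater than 1 has finitely many absolutely continuous ergodic invariant probability measures, and at least one. Each is equivalent to Lebesgue measure on a finite union of intervals.

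The reduced map $R$ has slope 1 only at integers, and $R(0)=\varepsilon$ is not an integer. So the result applies to $R^2$ mod 1. The lift of $R^2$ expands lengths uniformly, so every interval eventually covers the circle. There is thus a single such measure, and it is equivalent to Lebesgue measure. Birkhoff's theorem gives $V(\varepsilon)$, and letting $n\to\infty$ in (18) gives $V(\varepsilon)\to V_+$.

It remains to compare $V_+$ with $V_0$. With $\varrho=c/(1-c)$, we have $\Theta_+/\Theta_-=\varrho\,[\varrho+2\cos(\pi/z)]$ and $\beta=\varrho\cdot\varrho^\alpha$. Now

$$\varrho^\alpha\le\alpha\varrho+1-\alpha,\qquad 2\cos(\pi/z)\ge2(1-2/z)>1-\alpha .$$

Hence $\Theta_+/\Theta_->\beta$, that is, $V_+<V_0$. Reflection gives $V_0<V_-$. ∎

Taking $n/N\to|f|^{1/(1+\alpha)}$ in (18) also shows that $\langle|X_1-V_\pm|\rangle\le C|f|^{-(z-1)/(2z)}$ for $\pm f>1$. The family (15) therefore joins the arcsine law to the two point masses.

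*Generalized Einstein relation*.—As in [7], write $c=1/(1+e^{2\varphi})$, where $\varphi$ plays the role of $F/k_BT$. Then

$$V_0=\tanh\frac{z\varphi}{z-1}.$$

The slope at $\varphi=0$ is $z/(z-1)$, which corrects the coefficient $-2z/(z-1)$ printed in [7]. We now perturb both biases in the limit process $X$.

**Theorem 3.** Take $\varphi(t)=\varphi_0+\lambda h(t)$ and the force $\lambda f(t)$, with $h$ and $f$ bounded and Lipschitz. Evaluate $V_0$ and $A$ at $\varphi_0$. As $\lambda\to0$, locally uniformly in $t$,

$$
\langle X_t\rangle=V_0t+\lambda\int_0^tdt'\int_0^{t'}\big[\mathcal R_h(t',u)h(u)+\mathcal R_f(t',u)f(u)\big]du+O(\lambda^2),
$$

where

$$
\mathcal R_h(t,u)=z(1-V_0^2)\frac{\sin\pi\alpha}{\pi t}\Big(\frac u{t-u}\Big)^\alpha,\qquad
\mathcal R_f(t,u)=-\frac{2\sin\pi\alpha}{\pi\alpha A}\,\frac{u^{1+\alpha}}t. \tag{21}
$$

*Proof.* For small $\lambda$, Eq. (12) holds on any fixed bounded time interval. The estimates of Step 1 then give $A(s)=A+O(\lambda)$ and $\operatorname{Var}r(s,\cdot)=O(\lambda)$ for $\psi=0$. By (13),

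$$J_0(s)=\frac{\sin\pi\alpha}{\pi A}\,s^{\alpha-1}+O(\lambda)\quad\text{in }L^1 .$$

Let $\bar h$ be the average of $h$ over $[s,t]$, and put

$$P=\int_s^tf(u)\Big(\frac{t-u}{t-s}\Big)^{1+\alpha}du .$$

Expanding (12), with $c$ and $A_\pm$ evaluated at $\varphi_0$, gives

$$
\eta_+=A_+(t-s)^{-\alpha}\big[1-2\lambda(1+\alpha)(1-c)\bar h\big]-\lambda P,
$$

$$
\eta_-=-A_-(t-s)^{-\alpha}\big[1+2\lambda(1+\alpha)c\,\bar h\big]-\lambda P,
$$

both with errors $O(\lambda^2(t-s)^{-\alpha})$. Directly from (8), $\eta_0=-\lambda\int_s^tf+O(|\lambda|^z)$.

By (9), subtracting $V_0t$ from (11) replaces its kernel by

$$2\eta_0-(1+V_0)\eta_+-(1-V_0)\eta_- .$$

Since $1\pm V_0=2A_\mp/A$, this kernel equals

$$
\lambda(1+\alpha)(1-V_0^2)A(t-s)^{-\alpha}\bar h-2\lambda\Big(\int_s^tf-P\Big)+O\big(\lambda^2(t-s)^{-\alpha}\big).
$$

Its time integral is $O(\lambda)$ uniformly in $s$. The correction to $J_0$ therefore contributes only $O(\lambda^2)$. Integrating against the leading term of $J_0$ and using

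$$\int_0^us^{\alpha-1}(t-s)^{-1-\alpha}ds=\frac1{\alpha t}\Big(\frac u{t-u}\Big)^\alpha$$

gives (21). ∎

The aging velocity covariance of the ballistic Lévy walk (see [20] for the symmetric case) is

$$\mathcal C(t,u)=(1-V_0^2)\frac{\sin\pi\alpha}\pi\int_0^{u/t}s^{\alpha-1}(1-s)^{-\alpha}ds .$$

Equation (21) thus reads $\mathcal R_h=-z\,\partial_t\mathcal C$. A relation of this form was proposed for stochastic renewal processes in [11], and Theorem 3 establishes it for the map.

The force kernel $\mathcal R_f$ has a different form. It is negative, it factorizes, and it decays as $1/t$ for every $z$. For a constant force, the mean of the limit law in Theorem 2(i) is

$$
\langle X_1\rangle=V_0-\frac{2\sin\pi\alpha}{\pi\alpha(2+\alpha)^2A}\,f+O(f^2),\qquad f=\lim\varepsilon n^{z/(z-1)} .
$$

*Discussion*.—The distributional response of [7] relies on a bias that preserves the indifferent fixed point. Under a uniform force, the TAV is random only up to times of order $|\varepsilon|^{-(z-1)/z}$. Within this window the susceptibility grows as $n^{z/(z-1)}$, and beyond it the response saturates at (16).

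The sign can be read from Eq. (8). A force to the right carries particles with $Y_*<Y<0$, which are flying to the right, across $Y=0$, after which they fly to the left. No flight is reversed in the other direction. For $c=1/2$, Eq. (17) rules out any steady-state Einstein relation linear in $\varepsilon$, because the drift does not vanish with the force while the displacement per step stays bounded.

Our proofs require $z>2$. They do not cover the marginal case $z=2$, and they give no rate for the convergence $V(\varepsilon)\to V_\pm$.
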